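# Softmax Attention in Fixed Dimension: Below the Convex-Hull Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Chen recently computed softmax attention for $m$ queries and $n$ keys in fixed dimension $d$ in expected time $\widetilde O((mn)^{k/(k+1)}+m+n)$ with $k=\lfloor d/2\rfloor$. For polynomially bounded inputs, we replace $\lfloor d/2\rfloor$ by $\lfloor (d+1)/3\rfloor$, up to an arbitrarily small loss in the exponent. Our algorithm is deterministic, and its cost is polylogarithmic in the reciprocal of the error. For $m=n$, the exponent becomes $1$ in dimension four, $4/3$ up to dimension seven, and $3/2$ up to dimension ten. This proves the four-dimensional case of their conjecture on optimal exponents. The new value of $k$ is optimal for algorithms that cover the significant query–key pairs by blocks.

## 1 Introduction

Attention assigns to each query an exponentially weighted average of stored values. For queries $\mathbf q_1,\dots,\mathbf q_m\in\mathbb Q^d$, keys $\mathbf k_1,\dots,\mathbf k_n\in\mathbb Q^d$, and values $\mathbf v_1,\dots,\mathbf v_n\in\mathbb Q^r$, the $i$-th output is
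$$\frac{\sum_j e^{\mathbf q_i\cdot\mathbf k_j}\,\mathbf v_j}{\sum_j e^{\mathbf q_i\cdot\mathbf k_j}}.$$
Evaluating this pair by pair takes quadratic time. For fixed $d$ and $m=n$, Gupta, Huang, Saha, Xu, and Ye [GHSXY26] reduced the time to $\widetilde O(n^{2-1/d})$. Huang and Chen [HC26] then reached the classical bound for batch maximum inner product (Max-IP). That bound is governed by $\lfloor d/2\rfloor$, the exponent of the worst-case size of a convex hull.

A hull can have that many faces, but attention only needs a stored sum for a cap whose points cannot be accounted for by a few much smaller caps. We show that such caps are far fewer, and that their sums can be combined to high precision although the caps overlap.

### 1.1 Results

Let $N=m+n$. Let $B\ge1$ and $b$ bound the magnitudes and encoding lengths of the inputs, and let $\varepsilon$ be the permitted additive error in each output coordinate. Throughout,
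$$k=\lfloor (d+1)/3\rfloor,\qquad F(m,n)=(mn)^{k/(k+1)}+m+n .$$

**Theorem 1.1 (Attention in fixed dimension; proof in Section 4.2).** *Fix $d\ge2$, $r\ge1$, and $\xi>0$. A deterministic algorithm computes attention in*
$$F(m,n)\cdot (NB)^{\xi}\cdot\operatorname{poly}\bigl(b,\log(2/\varepsilon)\bigr)$$
*bit operations. The polynomial depends on $d$, $r$, and $\xi$.*

| Dimension | [HC26] | **This work** |
|---|---|---|
| $2,3$ | $1$ | $1$ |
| $4$ | $4/3$ | $\mathbf 1$ |
| $5$ | $4/3$ | $4/3$ |
| $6,7$ | $3/2$ | $\mathbf{4/3}$ |
| $8,9$ | $8/5$ | $\mathbf{3/2}$ |
| $10$ | $5/3$ | $\mathbf{3/2}$ |
| large $d$ | $\approx2-4/d$ | $\approx\mathbf{2-6/d}$ |

*Table 1. Exponents of $n$ for $m=n$, $B,1/\varepsilon=n^{O(1)}$, and polylogarithmic $b$.*

The same construction answers queries one at a time. The corresponding structure in [HC26, Corollary 4.6] is planar and static.

**Corollary 1.2 (Online queries; proof in Section 4.3).** *For given bounds $B,b,\varepsilon$, the keys and values can be preprocessed deterministically in time $n^k(nB)^\xi$ so that each query takes time $(nB)^\xi$. For $d\le4$, keys can also be inserted in amortized time $(nB)^\xi$. These bounds omit factors $\operatorname{poly}(b,\log(2/\varepsilon))$.*

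**Consequences for optimal exponents.** Conjecture 9.1 of [HC26] says that attention and batch Max-IP have the same optimal exponent on polynomially bounded inputs for every $d\ge4$. Their Theorem 3.1 reduces integer batch Max-IP to attention in the same dimension. Hence both exponents equal $1$ for $d=4$. Section 7 shows that $k$ cannot be lowered for block algorithms. It also shows that a smaller entry in Table 1 for $d\in\{5,6,7,9,10\}$ would give a faster algorithm for Hopcroft's problem.

**Scope.** We pay $B^\xi$ where [HC26] pays $\operatorname{polylog}B$, so their bound remains preferable for very large magnitudes. Our time analysis uses compactness and gives no explicit constant factor.

### 1.2 Technical Overview

**Windows and caps.** The slack of a pair is the distance of its score below the row maximum. We reduce the largest slack of a subproblem in a constant number of rounds. In each round, one side is rounded to a grid and the other becomes a family of positive affine functions. The *cap* of a grid point is the set of functions that are small there.

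**Summing overlapping caps.** From every cap we peel off the much smaller caps that hold a noticeable share of its members. Inclusion–exclusion with smooth thresholds expresses each cap through few of the remainders. The expansion has constant depth because a volume grows polynomially at each step.

**Counting the remainders.** The main geometric result is that only about $\beta^{-k}$ essentially different caps retain a $\beta$ fraction of the functions. We prove that $k$ typical members of the remainder nearly determine the cap. Each sampled function confines the point to a face of a limiting convex body. A face of codimension one or two turns out to be predictable from the point and the other samples. Every informative sample therefore lowers the dimension by at least three.

### 1.3 Related Work

**Complexity of attention.** Truncating the exponential tail and summing polynomial moments is the approach of [GHSXY26]. Evaluation over blocks is central to [HC26], which also reports Mausberg's independent almost-linear algorithms for $d\le3$.

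**Halfspace searching.** The classical Max-IP bounds come from halfspace emptiness and ray shooting [Mat92, Cha96]. Cheng, Mo, and Ding [CMD26] recently solved three-dimensional bichromatic closest pair, a special four-dimensional Max-IP problem, in near-linear expected time on the real RAM. Their reduction to two chains is close in spirit to our treatment of codimension two. It does not compute weighted sums.

**Caps and faces.** We compare caps multiplicatively, as in the theory of Macbeath regions and Hilbert geometry; see [AM26]. Lemma 6.3 was suggested by the classical fact that the singular sets of convex functions have low dimension [AK52].

**Coarse dimension.** The counting argument uses Hrushovski's coarse pseudofinite dimension [Hru13], following the presentation of Bays and Breuillard [BB21].

## 2 Preliminaries

Put $D=d+1$ and note that $d\le3k+1$. An affine function on $\mathbb R^d$ is also regarded as a linear function on $\mathbb R^D$.

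**Lemma 2.1 (Centers).** *Let $v_1,\dots,v_t$ span a largest simplex with vertices in a nonempty compact set $A$ of affine dimension $t-1$. Call their average $z$ the* center *of $A$.*

*(a) If $y$ is affine and nonnegative on $A$, then $\max_Ay\le\sum_iy(v_i)=t\,y(z)$.*

*(b) For $a\in\operatorname{conv}A$, we have $z-(a-z)/t\in\operatorname{conv}A$.*

*Proof.* By maximality, the barycentric coordinates of every point of $\operatorname{conv}A$ lie in $[-1,1]$. Both parts follow. ∎

For origin-symmetric convex bodies in bounded dimension, John's theorem gives
$$K\subseteq K',\quad K'\not\subseteq\lambda K\quad\Longrightarrow\quad \operatorname{vol}K'=\Omega(\lambda)\operatorname{vol}K. \tag{2.1}$$

Our smooth threshold, for an integer $p\ge1$, is
$$\phi(u)=1-(1-e^{-u})^{2p}\qquad(u\ge0).$$
It takes values in $[0,1]$, and
$$1-\phi(u)\le2^{-p}\quad(u\le1),\qquad \phi(u)\le2^{-p}\quad(u\ge2p).$$
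Replacing $e^{-u}$ by a Taylor polynomial approximates $\phi$ on $[0,H]$ within $2^{-p}$, with degree $O(p(H+p))$.

## 3 Decomposing a Window into Caps

Fix $\gamma\le1/2$ with $1/\gamma$ an integer. For an integer $p$ that is sufficiently large in terms of $d$ and $\gamma$, set
$$\ell_*=3D/\gamma,\qquad \Lambda=p^2,\qquad R=\Lambda^{10\ell_*/\gamma},\qquad \theta_\ell=\Lambda^{3\ell+2}\quad(0\le\ell\le\ell_*).$$
Then $\theta_\ell\le R^{\gamma/2}$. Constants in exponents written $O_d(\cdot)$ do not depend on $\gamma$.

### 3.1 Windows and Peeling

**Definition 3.1.** A *window* consists of a set $X\subseteq\mathbb Z^d\cap[-2^DR,2^DR]^d$ and an indexed family $Y$ of at most $R^{1/\gamma}$ affine functions with $1\le y\le R^2$ on $X$. Both are nonempty.

Let $X'\supseteq X$ be the set of averages of $D$ points of $X$, with repetitions allowed. It has $O(R^d)$ elements. Every nonempty $A\subseteq X'$ has a *join* $z_A\in X'$ satisfying
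$$y(z_A)/D\le\max_Ay\le D\,y(z_A)\qquad(y\in Y). \tag{3.1}$$
To obtain it, collect the points of $X$ used in the averages forming $A$. Average the vertices of a largest simplex among them, repeating vertices to have $D$ terms, and apply Lemma 2.1(a).

Call $z,z'\in X'$ *close* if $y(z)/2\le y(z')\le2y(z)$ for all $y\in Y$. Let $\mathcal N\subseteq X'$ be a maximal set in which no two points are close. Call $u\in X'$ *sharp for $z$* if $y(u)>R^\gamma y(z)$ for some $y\in Y$. A *node* is a pair $\nu=(z,\ell)$ with $z\in\mathcal N$ and $0\le\ell\le\ell_*$. There are at most $R^D$ nodes.

> **Procedure Peel$(z,\ell)$.** Start with $Y_\nu=\{y:y(z)\le\theta_\ell\}$ and an empty list. While $Y_\nu$ is nonempty, look for a point $u$ that is sharp for $z$ and satisfies $y(u)\le\Lambda\theta_\ell$ for at least a $1/\Lambda$ fraction of $Y_\nu$. If there is none, stop. Otherwise append $u$ to the list and delete those functions from $Y_\nu$.

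The list has at most $1+\Lambda\ln|Y|\le\Lambda^2$ entries. From now on $Y_\nu$ denotes the final remainder.

**Theorem 3.2 (Cap count; proof in Section 6.3).** *For all sufficiently large $p$, every window satisfies*
$$\sum_\nu|Y_\nu|^k\le R^{2D\gamma}|Y|^k .$$

### 3.2 Smooth Inclusion–Exclusion

**Proposition 3.3.** *In $R^{O_d(1)}|Y|$ operations one can compute, for every $x\in X$, a set $S(x)$ of at most $R^\gamma$ nodes and functions*
$$\Phi_\nu(x,y)=P_{x\nu}(y)\,\beta_\nu(y)\qquad(\nu\in S(x)).$$
*Here $P_{x\nu}$ is a polynomial of degree at most $R^{2\gamma}$ in the coefficients of $y$. The weight $\beta_\nu$ is independent of $x$ and vanishes outside $Y_\nu$. For all $y\in Y$:*

*(a) $\bigl|\sum_\nu\Phi_\nu(x,y)-\phi\bigl(y(x)/(2D)\bigr)\bigr|\le R2^{-p}$ and $\sum_\nu|\Phi_\nu(x,y)|\le R$;*

*(b) if $\nu\in S(x)$ and $y\in Y_\nu$, then $y(x)\le R^\gamma$.*

*Proof.* A *term* at $(z,\ell)$ is a signed product of at most $1+\ell\Lambda^2$ factors. Each factor is either *positive*, $\phi(y(u)/t)$, or *negative*, $1-\phi(y(u)/t)$, with $u\in X'$ and $1\le t\le\theta_\ell$. Every term contains the factor $\phi(y(x)/(2D))$. We maintain two invariants.

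1. The point $u$ of each positive factor satisfies $y(u)\le2(2D)^\ell y(z)$ for all $y$.
2. If $y(z)>\theta_\ell$, then some positive factor is at most $2^{-p}$.

Both hold for the initial term $\phi(y(x)/(2D))$, placed at $(z,0)$ with $z$ close to $x$.

*Expansion.* Let $g$ be a term at $\nu=(z,\ell)$. By the first invariant, all factors whose points are sharp for $z$ are negative. Write them as $1-\phi_i$, and let $g_0$ be the rest of $g$. For the points $u_i$ listed by Peel, put $\psi_i=\phi(y(u_i)/(\Lambda\theta_\ell))$. Two telescoping sums give the exact identity
$$g=g_0\prod_i(1-\psi_i)+\sum_ig_0\psi_i\prod_{j<i}(1-\psi_j)-\sum_ig_0\phi_i\prod_{j<i}(1-\phi_j).$$

The first summand stays at $\nu$. Every other summand has one new positive factor, whose point $u$ is sharp for $z$. Move that summand to $(z',\ell+1)$, where $z'\in\mathcal N$ is close to the join of $\{z,u\}$, and expand it there. By (3.1), $y(z')$ is within a factor $2D$ of $\max\{y(z),y(u)\}$. This preserves the first invariant. If $y(z')>\theta_{\ell+1}$, then $y(z)>\theta_\ell$ or $y(u)>\Lambda^2\theta_\ell$. In the latter case the new factor has argument at least $\Lambda\ge2p$. This preserves the second invariant.

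*Depth.* Modulo the common kernel of $Y$, consider the body
$$K_z=\{v\in\mathbb R^D:|y(v)|\le y(z)\text{ for all }y\in Y\}.$$
The body $K_{z'}$ contains $K_z/(2D)$. It also contains $z'$, which lies outside $R^\gamma K_z/(2D)$. By (2.1), every move multiplies the volume by $\Omega(R^\gamma)$. Any two of these volumes have ratio at most $R^{2D}$, so no term reaches level $\ell_*$. A term has at most $\Lambda^3$ children. Hence there are at most $R^{\gamma/2}$ terms; let $S(x)$ be their nodes.

*Approximation.* Define $\beta_\nu=\prod_i(1-\psi_i)$ on $Y_\nu$ and $\beta_\nu=0$ elsewhere. Outside $Y_\nu$, a summand that stays at $\nu$ has magnitude at most $2^{-p}$: either the second invariant applies, or Peel deleted $y$ and some $1-\psi_i\le2^{-p}$.

On $Y_\nu$, every factor of $g_0$ has argument at most $R^\gamma\theta_\ell\le R^{3\gamma/2}$. Replace each of these at most $\Lambda^3$ factors by its polynomial approximation. The product has degree at most $R^{2\gamma}$ and error $O(\Lambda^32^{-p})$. Summing the products at each node defines $P_{x\nu}$ and proves (a). The first invariant gives (b). Every step is an enumeration over $R^{O_d(1)}$ objects together with scans of $Y$. ∎

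## 4 Slack Products and the Main Theorem

### 4.1 The Recursion

**Proposition 4.1.** *Suppose that $s_{ij}=H_i-\mathbf q_i\cdot\mathbf k_j\in[0,\Theta_0]$ with $\Theta_0\ge2$, that $|w_j|\le1$, and that all inputs have at most $b$ bits. For fixed $\xi>0$, all sums $\sum_je^{-s_{ij}}w_j$ can be computed deterministically within $\eta\in(0,1)$ in time*
$$F(m,n)\,(N\Theta_0)^\xi\operatorname{poly}(b,\log(2/\eta)).$$

*Proof.* Group the vectors $(H_i,\mathbf q_i)$ by the position, sign, and dyadic size of a largest coordinate. There are $O(b)$ groups, which we treat separately; zero vectors are trivial. Within a group, division by suitable $\lambda_i\in[1,2)$ makes that coordinate constant. Thus $s_{ij}=\lambda_i\sigma_{ij}$, where $\sigma_{ij}$ is affine in a point of $\mathbb Q^d$ attached to $i$, and also in a point of $\mathbb Q^d$ attached to $j$.

Take the least sufficiently large $p\ge2\log_2(2/\eta)$ with $R\ge(N\Theta_0)^\gamma$. A call handles a block $I\times J$ on which $\sigma_{ij}\le\Theta$, with arbitrary column weights.

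*Base cases.* If one side has at most $R^{3D}$ elements, evaluate the block directly. If $\Theta\le R^2$, replace the exponential by a Taylor polynomial of degree $O(R^2)$ and expand it into $R^{O_d(1)}$ products of a row factor and a column factor. In both cases use entrywise error $2^{-p}$.

*Forming a window.* Otherwise, suppose that $I$ is the larger side; the construction is symmetric. Let $a_i$ be its points. Choose an affine basis $o_0,\dots,o_t$ among them greedily: $o_l$ maximizes $|f_l|$, where $f_l$ is an affine function that vanishes at $o_0,\dots,o_{l-1}$ but not at all the $a_i$. Back substitution gives
$$a_i=o_0+\sum_l\alpha_{il}(o_l-o_0),\qquad \sigma_{ij}/\Theta=c_{j0}+\sum_lc_{jl}\alpha_{il},$$
with $|\alpha_{il}|\le2^d$ and $|c_{jl}|\le1$. Put $x_i=(\lfloor R\alpha_{il}\rfloor)_l$, padded with zeros, and $y_j(x)=D+Rc_{j0}+\sum_lc_{jl}x_l$. Then
$$1\le y_j(x_i)-R\sigma_{ij}/\Theta\le2D-1, \tag{4.1}$$
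so these points and functions form a window.

*Recursive calls.* Apply Proposition 3.3, and let
$$I_\nu=\{i:\nu\in S(x_i)\},\qquad J_\nu=\{j:y_j\in Y_\nu\}.$$
By part (b) and (4.1), $\sigma_{ij}\le\Theta/\sqrt R$ on $I_\nu\times J_\nu$. Expanding in monomials writes $\Phi_\nu(x_i,y_j)$ as a sum of at most $R^{3D\gamma}$ products of a row factor and a column factor. For each product, multiply the weights by the column factor, recurse on $I_\nu\times J_\nu$, and multiply the result by the row factor. Add all results. The depth $h$ is at most $2\log_R\Theta_0\le2/\gamma$.

*Error.* Each call applies a matrix that does not depend on its weights. The parent's entry is the sum of the children's entries multiplied by $\Phi_\nu(x_i,y_j)$. Moreover,
$$\bigl(1-\phi(y_j(x_i)/(2D))\bigr)e^{-s_{ij}}\le2^{-p}.$$
This follows from (4.1) when $\sigma_{ij}\le\Theta/R$, and from $s_{ij}>R$ otherwise. So if the children have entrywise error $e'$, the parent has error at most $Re'+2R2^{-p}$. The final output error is at most $N(3R)^h2^{-p}$. This is at most $\eta/2$, because $N(3R)^h=R^{O(1/\gamma)}\le2^{p/2}$. Appendix A treats rounding.

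*Cost.* Let $m'\ge n'$ be the side sizes of a call, and $m_\nu,n_\nu$ those of its children. The call itself uses $R^{O_d(1)}m'$ operations. Proposition 3.3 and Theorem 3.2 give
$$\sum_\nu m_\nu\le R^\gamma m',\qquad \sum_\nu n_\nu^k\le R^{2D\gamma}(n')^k .$$
By Hölder's inequality,
$$\sum_\nu(m_\nu n_\nu)^{\frac k{k+1}}\le\Bigl(\sum_\nu m_\nu\Bigr)^{\frac k{k+1}}\Bigl(\sum_\nu n_\nu^k\Bigr)^{\frac1{k+1}}\le R^{2D\gamma}(m'n')^{\frac k{k+1}}.$$
For $k=1$, the sum of the $n_\nu$ is already bounded. For $k\ge2$, it is at most $R^Dn'\le(m'n')^{2/3}$, since $n'>R^{3D}$.

The total of $F$ over the calls therefore grows by a factor $R^{O_d(\gamma)}$ per level, and by $\Theta_0^{O_d(\gamma)}$ overall. Finally, $R^{O_d(1)}\le(N\Theta_0)^{O_d(\gamma)}\operatorname{poly}(\log(2/\eta))$. Choose $\gamma$ small in terms of $\xi$ and $d$. ∎

### 4.2 Proof of Theorem 1.1

We first approximate $M_i=\max_j\mathbf q_i\cdot\mathbf k_j$. Maintain $H_i\in[M_i,M_i+\Delta]$, starting from $H_i=d\lceil B\rceil^2$ and $\Delta=2d\lceil B\rceil^2$. Put $L=\lceil\ln4n\rceil$. The sum
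$$\sum_j\exp\bigl(-4L(H_i-\mathbf q_i\cdot\mathbf k_j)/\Delta\bigr)$$
is at least $e^{-L}$ if $H_i-M_i\le\Delta/4$. It is at most $e^{-L}/4$ if $H_i-M_i>\Delta/2$. Proposition 4.1 with $\eta=1/(50n)$ rules out one of these two conditions for each row. Where it rules out the first, lower $H_i$ by $\Delta/4$. The invariant then holds with $3\Delta/4$.

After $O(\log 2B)$ rounds we have $\Delta\le1$, so $\sum_je^{\mathbf q_i\cdot\mathbf k_j-H_i}\ge1/e$. Compute this denominator, and the numerators for the values divided by $B$, within $\varepsilon/(20B)$. The rescaled ratios have error at most $\varepsilon$. Every call has $\Theta_0=O(B^2\log N)$, so decreasing $\xi$ by a constant factor proves the theorem. ∎

### 4.3 Online Queries

*Proof of Corollary 1.2.* Build the recursion for every row group that can occur in Section 4.2. Always use queries as the points of a window, and omit the base case for small sides.

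At a call $(J,\Theta)$, replace the list of rows by the polytope of all bounded normalized rows with $0\le\sigma\le\Theta$ on $J$. Fixed-dimensional linear programming finds its greedy basis. Let $X$ contain every integer point of the box in Definition 3.1 at which all $y_j$ lie in $[1,R^2]$. The recursion now depends only on the keys, and the column sums at its leaves can be stored.

By Theorem 3.2, the total of $|J|^k$ grows by $R^{O_d(\gamma)}$ per level. This bounds the preprocessing. A query enters $R^{O_d(\gamma)}$ subcalls from each call it visits, which bounds the query time.

For $d\le4$ we have $k=1$. Keep $O(\log n)$ static structures by the logarithmic method [BS80]. Combine their numerators and denominators after rescaling to the largest shift. ∎

## 5 Coarse Dimension

It remains to prove Theorem 3.2. We pass to a limit in which factors $R^{o(1)}$ disappear.

### 5.1 The Setting

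Work in a sufficiently saturated nonstandard universe, with $R$ infinite and a fixed window. Geometric objects are internal. An object is *definable from $c$* if it is the value of a standard function at $c$, $R$, and the window. All arbitrary choices below are made by standard choice functions.

Write $a\lesssim a'$ if $a\le R^\mu a'$ for every standard $\mu>0$. Call $a$ *small* if $|a|\le R^{-\mu}$ for some standard $\mu>0$. The numbers with $|a|\lesssim1$, modulo the small numbers, form an ordered field $\mathbb K$. A bar denotes the residue in $\mathbb K$.

For a hyperfinite set $Z$, let $\delta(Z)$ be the standard part of $\log_R|Z|$. For objects $a,a',c$, define
$$\delta(a/c)=\inf\{\delta(Z):a\in Z,\ Z\text{ definable from }c\},\qquad \iota(a;a'/c)=\delta(a/c)-\delta(a/a'c).$$
These behave like conditional entropy and mutual information. We write $\delta(a/\emptyset)$ when there is no parameter. We use the following standard facts [Hru13; BB21, Section 2.1].

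- **Additivity.** $\delta(aa'/c)=\delta(a/c)+\delta(a'/ac)$, and adding parameters never increases $\delta$.
- **Generic points.** A hyperfinite set $Z$ definable from $c$ contains an $a$ with $\delta(a/c)=\delta(Z)$.
- **Independent copies.** For any $a,c$ there are $a_1,\dots,a_t$, each satisfying the same standard relations with $c$ as $a$ does, with $\delta(a_1\cdots a_t/c)=t\,\delta(a/c)$.

The first follows by sorting fibres by dyadic size. The others follow from saturation, since finitely many sets of smaller dimension cannot cover a set. Objects are *independent over $c$* if their dimensions over $c$ add. A power of two between $R^{-O(1)}$ and $R^{O(1)}$ has dimension zero.

**Lemma 5.1 (Limits).** *Let $\varphi_1,\varphi_2,\dots$ be internal conditions. Suppose that $a_n$ satisfies the first $n$ of them, and that $\delta(a_n/c)\to0$ for each $c$ in a finite list. Then some $a$ satisfies all the conditions and has $\delta(a/c)=0$ for each listed $c$.*

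*Proof.* Pass to a subsequence. For each $c$, choose standard functions with $a_n\in f_n(c)$ and $|f_n|\le R^{1/n}$ at every argument. The function $g_n=\bigcup_{n\le j\le\log R}f_j$ is standard. The set $g_n(c)$ has dimension at most $1/n$ and contains $a_j$ for every standard $j\ge n$. By saturation, some $a$ satisfies all the conditions and lies in every $g_n(c)$. ∎

### 5.2 Enclosing a Vector

**Lemma 5.2.** *Let $K\subseteq K_1$ be symmetric convex bodies in dimension at most $D$, lying between balls of radii $R^{\pm O(1)}$. Suppose that $K$ is definable from $c$ and $K_1$ from $cc'$. If $v\in K_1$ and $\delta(v/c)<\infty$, there is an ellipsoid $E$ with*
$$v\in E\subseteq\lambda K_1,\quad\lambda\lesssim1,\qquad\delta(E/cc')=0,\qquad\delta(E/c)\le D\,\iota(E;v/c).$$

*Proof.* Fix a standard maximal family of centered ellipsoids, no two of which are within a factor two of each other. Every symmetric body is within a constant factor of a member that contains it. At most $(2t)^{O(1)}$ members are within a factor $t$ of a given body.

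Among members $E\supseteq K\cup\{v\}$ with $\delta(E/cc')=0$, minimize the standard part of $\log_R\operatorname{vol}E$. Lemma 5.1 shows that the minimum is attained. Comparison with $E\cap K_1$ and (2.1) gives $E\subseteq\lambda K_1$. Use coordinates in which $E$ is the unit ball.

We claim that no unit functional $h$ with $\iota(v;h/cE)=0$ is small on $K\cup\{v\}$. Suppose that $|h|\le R^{-\eta}$ there. Put $t=\delta(v/cE)$. For $\mu>0$, take $Z\ni v$ definable from $cE$ with $|Z|\le R^{t+\mu}$. Greedily remove from $Z$ slabs $\{|h'|\le R^{-\eta}\}$, with $h'$ a unit functional, that contain $K$ and at least $R^{t-\mu}$ remaining points. At most $R^{2\mu}$ slabs are removed.

If $v$ survived, the slab of $h$ would give $\delta(v/cEh)\le t-\mu$. So $v$ lies in a removed slab, for which $\delta(h'/cE)\le2\mu$. Lemma 5.1 gives such a slab with $\delta(h'/cE)=0$. Intersecting it with $E$ contradicts minimality, which proves the claim.

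Now take independent copies $v_1,\dots,v_D$ of $v$ over $cE$. The claim holds for each copy. Whenever $\operatorname{conv}(K,\pm v_1,\dots,\pm v_i)$ has small width, apply the claim to a direction of least width. It shows that $\bar v_{i+1}$ enlarges the span of the residues. After $D$ steps the width is therefore not small. Thus $E$ is within a factor $\lesssim1$ of a body definable from $c,v_1,\dots,v_D$, and
$$\delta(E/c)=\iota(E;v_1\cdots v_D/c)\le D\,\delta(v/c)-D\,\delta(v/cE).\qquad∎$$

## 6 Faces and the Cap Count

**Proposition 6.1.** *Let $x\in X'$, and let $\mathbf y=(y_1,\dots,y_k)\in Y^k$ be independent over $x$. There are a set $A$ with $x\in A\subseteq X'$ and an index $a$ such that*
$$\delta(A/x)=\delta(A/\mathbf y)=0,\qquad\max_Ay_a\lesssim y_a(x).$$

Here $\delta(A/\cdot)$ treats $A$ as a single object. The proof occupies Sections 6.1–6.3.

### 6.1 Faces Determined by Samples

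For $I\subseteq[k]$, let $y_I=(y_a)_{a\in I}$ and
$$\mathcal C_I=\{c:\delta(c/\mathbf y)=\delta(c/xy_I)=0\}.$$
These classes increase with $I$ and are closed under definable operations. Also $y_a\in\mathcal C_{\{a\}}$. Additivity gives
$$\delta(c/xy_{I\cap J})\le\delta(c/xy_I)+\delta(c/xy_J)+\iota(y_I;y_J/xy_{I\cap J}),$$
and independence makes the last term zero. Hence
$$\mathcal C_I\cap\mathcal C_J=\mathcal C_{I\cap J}. \tag{6.1}$$

Choose $A\in\mathcal C_\emptyset$ with $x\in A\subseteq X'$ and least affine dimension $e$. Subject to this, minimize the standard part of $\log_R\operatorname{vol}_e(\operatorname{conv}A)$. The volumes are bounded below because $X'\subseteq D^{-1}\mathbb Z^d$, and Lemma 5.1 gives a minimizer. If $e=0$, the proposition holds. Otherwise map a largest simplex of $A$ to the standard simplex of $\mathbb R^e$. Then $P=\operatorname{conv}A$ is bounded.

By minimality,
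$$\text{no proper flat in }\mathcal C_\emptyset\text{ is at small distance from }x. \tag{6.2}$$
Indeed, the points of $A$ near such a flat would have smaller dimension or polynomially smaller volume.

**Rounding flats.** Suppose that finitely many flats $L_i$ have the same residue, which contains $\bar x$. Then some flat $L$ with that residue has $\delta(L/L_i)=0$ for every $i$. To see this, note that the orthogonal projections onto the $L_i$ have coefficients agreeing within some $R^{-\eta}$. Round the first projection to a grid of that mesh. Given any $L_i$, the result has $O(1)$ possible values. Choose $L$ from this rounding.

**Faces and frames.** For $z\in P$, the direction space of the face of $\bar P$ at $\bar z$ is
$$U(z)=\{u\in\mathbb K^e:\bar z\pm tu\in\bar P\text{ for some }t>0\text{ in }\mathbb K\}.$$
Let $f=\dim U(z)$ and let $\mathbb B$ be the unit ball. For a sufficiently small standard $\eta>0$, choose $u_1,\dots,u_f$ spanning the largest volume subject to $z\pm u_i\in P+R^{-\eta}\mathbb B$. This volume is not small, so the residues $\bar u_i$ form a basis of $U(z)$. We call these vectors a *frame at $z$*. They are definable from $z$ and $A$.

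If $A'\subseteq A$ has center $z$, put $U(A')=U(z)$. For $z'\in\operatorname{conv}A'$, Lemma 2.1(b) gives
$$U(z')\subseteq U(A'),\qquad\bar z'-\bar z\in U(A').$$
In particular, $U(A')$ is monotone in $A'$. The sets $A'\in\mathcal C_I$ containing $x$ are closed under intersection, so they have a least such space. Denote it by $U_I$, and put $f_I=\dim U_I$. If $I\subseteq J$, then $U_J\subseteq U_I$.

**Lemma 6.2.** *There are $z_I\in P\cap\mathcal C_I$ and a small $\kappa>0$ such that $U(z_I)=U_I$, $\bar x-\bar z_I\in U_I$, and*
$$|h(z_I)|\lesssim|h(x)|+\kappa$$
*for every affine function $h\in\mathcal C_I$ with bounded coefficients.*

*Proof.* Take a flat $L'\in\mathcal C_I$ of least dimension at small distance from $x$, say at distance at most $\kappa=R^{-\eta}$. Take a set attaining $U_I$, discard its points farther than $\kappa$ from $L'$, and let $z_I$ be the center of the rest. The first two assertions follow.

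Let $x'$ be the projection of $x$ onto $L'$, and let $M$ be the maximum of $|h|$ on $L'$ within a large fixed ball. If $|h(x')|/M$ were small, the zero set of $h$ in $L'$ would contradict the choice of $L'$. Hence $M\lesssim|h(x')|$, which gives the inequality. ∎

### 6.2 Dimension Drops of One or Two Do Not Occur

**Lemma 6.3 (Gap lemma).** *If $I\subseteq J$, then $f_I-f_J\notin\{1,2\}$.*

*Proof.* Suppose otherwise. We construct a supporting functional near $x$ that already belongs to $\mathcal C_I$.

*Normalization.* Let $L\in\mathcal C_I$ be the flat spanned by a frame at $z_I$. The points $x,z_I,z_J$, and the points obtained from $z_I$ and $z_J$ by adding or subtracting their frame vectors, are at small distance from both $L$ and $P$. Replace them by their projections onto $L$. For sufficiently small $\eta_0$, they lie in
$$Q=L\cap(P+R^{-\eta_0}\mathbb B)\in\mathcal C_I.$$
The distance from $z_I$ to the relative boundary of $Q$ is not small. The distance from $z_J$ to that boundary is small, since $U_J\ne U_I$.

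Identify $L$ with the hyperplane $v_0=1$ in $V=\mathbb R^{f_I+1}$, placing $z_I$ at $(1,0)$. Let $T\subseteq V$ be spanned by $z_J$ and its frame. It has codimension one or two. Let $\mathcal H_0$ be the set of linear functionals of norm at most one that are nonnegative on $Q$. Every $h\in\mathcal H_0$ satisfies $\|h|_T\|\lesssim h(z_J)$ and $\|h\|\lesssim h(z_I)$. A supporting hyperplane near $z_J$ gives a unit functional $h_*\in\mathcal H_0\cap\mathcal C_J$ that is small at $z_J$.

With Lemma 6.2, we obtain the following for $\kappa=R^{-\eta}$ and a sufficiently small standard $\eta>0$.

(a) The numbers $h_*(x)$, $\|h_*|_T\|$, and $\operatorname{dist}(x,T)$ are at most $\kappa$.

(b) Every $h\in\mathcal H_0\cap\mathcal C_J$ satisfies $\|h|_T\|\lesssim h(x)+\kappa$.

(c) No unit functional in $\mathcal H_0\cap\mathcal C_I$ is small at $x$.

Choose a coordinate subspace $W$ with $V=T\oplus W$ and bounded projections. Then $\dim W\le2$, and (a) gives $\|h_*|_W\|=\Omega(1)$.

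*Cells.* A *cell* is a compact convex set $\mathcal H\subseteq\mathcal H_0$ containing $0$ and $h_*$. It defines a norm
$$\|v\|_{\mathcal H}=\max_{h\in\mathcal H}|h(v)|+\kappa|v|.$$
If $\mathcal H\in\mathcal C_J$, apply (b) to a member that maximizes $\|h|_T\|$. This gives
$$\|u\|_{\mathcal H}\lesssim|u|\,\|x\|_{\mathcal H}\qquad(u\in T). \tag{6.3}$$

Fix a standard $0<\mu<\min\{\eta/2,1/4\}$ and put $\tau=R^{-\mu^2}$. Let $x_0$ be $x$ rounded to a grid of mesh $R^{-\mu}$, so that $\delta(x_0/\emptyset)\le D\mu$.

Starting from $\mathcal H_0$, we shrink a cell $\mathcal H$ while $\omega:=\|x\|_{\mathcal H}>\sqrt\kappa$. A tuple $c\in\mathcal C_J$ records the coordinates, $Q$, and the objects used to define the cells so far. Initially $c\in\mathcal C_I$. In each step, put
$$\mathcal H_x=\{h\in\mathcal H:h(x)\le\kappa\}.$$
This is a cell definable from $cx$.

*Case 1: some $w\in W$ has $\|w\|_{\mathcal H}=1$ and $\|w\|_{\mathcal H_x}\le\tau$.* Choose $w$ definably from $cx$. In the normed space $(W,\|\cdot\|_{\mathcal H})$, the functional $h_*$ has norm $\Omega(1)$, and $|h_*(w)|\le\tau$. Its kernel has dimension at most one. Thus $w$ is within $O(\tau)$ of one of two unit vectors determined by $c$ and $h_*$.

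Round $w$ to a point $v$ of a maximal $\tau$-separated subset of the unit sphere, chosen from $c$. Given $c$ and $h_*$, there are $O(1)$ possibilities for $v$. Therefore
$$v\in\mathcal C_J,\qquad\delta(v/cx)=0.$$
Since $\|v\|_{\mathcal H_x}\le2\tau$, the set $\mathcal H'=\{h\in\mathcal H:|h(v)|\le2\tau\}$ is a cell, and $\|v\|_{\mathcal H'}\le4\tau$. Append $v$ to $c$ and continue with $\mathcal H'$. By (2.1), the unit ball of the norm grows in volume by a factor $\Omega(R^{\mu^2})$.

*Case 2: $\|w\|_{\mathcal H}\le\tau^{-1}\|w\|_{\mathcal H_x}$ for every $w\in W$.* Here we recover $x$ accurately in the norm $\|\cdot\|_{\mathcal H}$ from little more than $x_0$.

Let $\tilde x$ be the point of $T\cap(x_0+W)$. The vector $\tilde x-x$ has length $O(R^{-\mu})$ and lies within $\kappa$ of $T$. Round $\|\tilde x-x\|_{\mathcal H}+\kappa$ up to a power of two $\zeta$. By (6.3) and $\omega>\sqrt\kappa$,
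$$\zeta\lesssim R^{-\mu}\omega,\qquad h(\tilde x)\ge-\zeta\ \ (h\in\mathcal H),\qquad h(\tilde x)\le\zeta\ \ (h\in\mathcal H_x).$$

Let $h_1$ be the center of $\mathcal H_x$. Round $h_1|_W$ to a functional $h_0$ in a $\tau^2$-net of the dual unit ball of $(W,\|\cdot\|_{\mathcal H})$, chosen from $c$. Then $\delta(h_0/c)\le4\mu^2$. Let $x^*=x_0+w^*$, where $w^*\in W$ minimizes $h_0(w^*)$ subject to
$$|w^*|\le1,\qquad h(x_0+w^*)\ge-\zeta\quad(h\in\mathcal H).$$
The point $\tilde x$ is feasible. Hence $w=x^*-\tilde x\in W$ satisfies
$$h_1(w)\le\tau^2\|w\|_{\mathcal H},\qquad h(w)\ge-2\zeta\ \ (h\in\mathcal H_x),\qquad\kappa|w|\le2\zeta .$$
Apply Lemma 2.1(a) to $h\mapsto h(w)+2\zeta$ on $\mathcal H_x$. It gives $\|w\|_{\mathcal H_x}=O(\zeta+\tau^2\|w\|_{\mathcal H})$. The hypothesis of this case now implies $\|w\|_{\mathcal H}=O(\zeta/\tau)$. Thus
$$\|x^*-x\|_{\mathcal H}\lesssim R^{\mu^2-\mu}\omega.$$

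It follows that $\|x^*\|_{\mathcal H}\ge\omega/2$. With (a), it also follows that
$$v:=R^{\mu/2}x^*/\|x^*\|_{\mathcal H}\ \in\ K_1:=\{u:|h_*(u)|+\kappa|u|\le1\}.$$
Apply Lemma 5.2 with $c'=h_*$ and with $K$ the unit ball of $\|\cdot\|_{\mathcal H}$. We obtain $E\in\mathcal C_J$ and a factor $\lambda\lesssim1$, which we take to be a power of two. Since $v$ is definable from $c,x_0,h_0,\zeta$,
$$\delta(E/c)\le D\,\iota(E;x_0/c)+4D\mu^2. \tag{6.4}$$
The set $\mathcal H'=\{h\in\mathcal H:|h|\le\lambda\text{ on }E\}$ is a cell. We have $\|v\|_{\mathcal H'}\le\lambda+1$, whereas $\|v\|_{\mathcal H}=R^{\mu/2}$. Append $E,\lambda$ to $c$ and continue with $\mathcal H'$. The unit ball grows in volume by a factor $\gtrsim R^{\mu/2}$.

*Termination.* Every unit ball lies between $\mathbb B/2$ and $\mathbb B/\kappa$. The process therefore stops after finitely many steps, at most $2D\eta/\mu$ of them in Case 2. The term $\iota(E;x_0/c)$ in (6.4) is the decrease of $\delta(x_0/c)$ in that step, so these terms sum to at most $D\mu$. Steps in Case 1 do not increase $\delta(c/xy_I)$. At the end,
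$$\delta(c/xy_I)\le D^2\mu+8D^2\eta\mu.$$

The last cell contains $h_*$, so we can choose a unit functional $h$ in it definably from $c$. Then
$$h(x)\le\sqrt\kappa,\qquad\delta(h/\mathbf y)=0,\qquad\delta(h/xy_I)=O(\mu).$$
Neither $\mathcal H_0$ nor $\kappa$ depends on $\mu$. Letting $\mu\to0$ in Lemma 5.1 gives a functional that contradicts (c). ∎

### 6.3 Proofs of Proposition 6.1 and Theorem 3.2

*Proof of Proposition 6.1.* Suppose that $y_a(x)/\max_Ay_a$ is small for every $a$, say at most $R^{-\eta}$. The points of $A$ satisfying this inequality form a set in $\mathcal C_{\{a\}}$. Its residue lies in a proper face of $\bar P$. Hence $f_I<e$ for every nonempty $I$.

Suppose that a nonempty $I$ has $f_{I\setminus a}=f_I$ for all $a\in I$. The frames at the points $z_{I\setminus a}$ then span flats with the common residue $\bar x+U_I$. Rounding them gives a proper flat in every $\mathcal C_{I\setminus a}$. By (6.1) it belongs to $\mathcal C_\emptyset$, contrary to (6.2).

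By Lemma 6.3, every nonempty $I$ therefore has an element $a$ with $f_{I\setminus a}\ge f_I+3$. Removing $k$ elements in turn gives
$$f_{[k]}\le e-3k\le1.$$

We claim that $U(x)=U_{[k]}$. Otherwise $f_{[k]}=1$ and $U(x)=0$. The residue of a set attaining $U_{[k]}$ then lies on a line and has $\bar x$ as an endpoint. So $x$ is at small distance from one of the two extreme points of that set in the direction of its frame. Both extreme points belong to $\mathcal C_{[k]}$. The points of $A$ in a suitable small neighborhood of that extreme point show that $U_{[k]}=0$, a contradiction.

The frames at $x$ and $z_{[k]}$ thus span proper flats with the same residue. The first has $\delta(\cdot/x)=0$ and the second has $\delta(\cdot/\mathbf y)=0$. Rounding them gives a flat in $\mathcal C_\emptyset$, again contrary to (6.2). ∎

*Proof of Theorem 3.2.* If the bound fails for arbitrarily large $p$, transfer gives a counterexample with $R$ infinite. Sort the nodes by level and by the dyadic size of $Y_\nu$. We obtain a level $\ell$, a number $\beta$, and a definable set $Z\subseteq\mathcal N$ with
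$$|Y_{(z,\ell)}|\ge\beta|Y|\quad(z\in Z),\qquad|Z|\beta^k\gtrsim R^{2D\gamma}.$$
Choose a generic $x\in Z$, put $\nu=(x,\ell)$, and choose $\mathbf y\in Y_\nu^k$ generic over $x$. Take $A$ and $a$ from Proposition 6.1, and let $u=z_A$.

By (3.1), $y_a(u)\lesssim\theta_\ell$. Thus $y_a$ belongs to $\{y\in Y_\nu:y(u)\le\Lambda\theta_\ell\}$. This set is definable from $xu$, and $\delta(y_a/xu)=\delta(Y_\nu)$. It therefore holds more than a $1/\Lambda$ fraction of $Y_\nu$. Since Peel stopped, $u$ is not sharp for $x$. Consequently,
$$R^{-\gamma}y(u)\le y(x)\le D\,y(u)\qquad(y\in Y).$$

Consider the seminorm $\max_y|y(\cdot)|/y(u)$ on $\mathbb R^D$. The points of $\mathcal N$ satisfying these inequalities have seminorm at most $D$. Their mutual distances are at least $R^{-\gamma}$, because no two are close. There are thus $O(R^{D\gamma})$ of them, and $\delta(x/\mathbf y)\le D\gamma$. Hence
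$$\delta(Z)+k\,\delta(Y_\nu)=\delta(x\mathbf y/\emptyset)\le k\,\delta(Y)+D\gamma.$$
This gives $|Z|\beta^k\lesssim R^{D\gamma}$, a contradiction. ∎

## 7 Comparison with Lower Bounds

Consider algorithms that cover the maximizing pairs by blocks $I\times J$ of small slack and spend at least $|I|+|J|$ time on each block. Ours is one of them, with a directly evaluated pair counted as a block.

**Proposition 7.1.** *Let $d\ge5$ and let $1\le k'<k$ be real. There are polynomially bounded integer instances with $m\ge n^{k'}$ in which every cover of the maximizing pairs by blocks of slack less than $m$ has $\sum(|I|+|J|)\ge m^{1+\Omega(1)}$.*

Replacing $k$ by $k'$ in Theorem 1.1 would give almost-linear time on these instances. No block algorithm can therefore achieve it.

*Proof.* We use a grid construction in the style of Elekes [Ele02]. Index the keys by $(u,v)\in[s]\times[ks^{k-1}H]$. Index the queries by polynomials $g$ of degree less than $k$ with coefficients in $[H]$. Then $m=H^k$ and $n=ks^kH$.

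Up to a row constant, the score $-m(v-g(u))^2$ is linear in the monomials
$$v^2,\qquad vu^i\ \ (0\le i<k),\qquad u^i\ \ (1\le i\le2k-2).$$
There are $3k-1\le d$ of them. Each query has $s$ keys of slack zero, and all its other slacks are at least $m$. Two queries share fewer than $k$ maximizers. Hence a permitted block covers at most $k(|I|+|J|)$ pairs, and the total side length is at least $ms/k$. Take $s=\lceil H^c\rceil$ for a sufficiently small $c>0$. ∎

For unrestricted algorithms there is a conditional comparison. Hopcroft's problem asks whether one of $n$ points in dimension $t$ lies on one of $n$ hyperplanes. Squaring the incidence equation turns it into Max-IP in dimension $t(t+3)/2$, as in [Eri96]. For polynomially bounded integers, this reduces to attention by [HC26, Theorem 3.1]. An attention exponent below $4/3$ for some $d\in\{5,6,7\}$ would thus beat the classical exponent for $t=2$. An exponent below $3/2$ for $d\in\{9,10\}$ would do the same for $t=3$.

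## 8 Conclusion and Further Directions

On polynomially bounded inputs, attention is governed by the number of caps that survive peeling. That number has exponent $\lfloor(d+1)/3\rfloor$, and the caps can be found and summed deterministically.

**Optimal exponents.** The conjecture of [HC26] remains open for $d\ge5$. Proposition 7.1 concerns unbalanced instances. For $m=n$, the reduction from Hopcroft's problem only suggests a barrier at $2-\Theta(1/\sqrt d)$, and we do not reach it.

**Dependence on magnitudes.** We do not know whether the factor $B^\xi$ can be made polylogarithmic. The present compactness argument gives no rate from which such a bound could follow.

## Appendix A Numerical Precision

Each window is computed from original rows and keys. Its coefficients have $O(b+\log R+\log\Theta_0)$ bits, and all comparisons in Section 3 are exact.

The polynomial degrees are $R^{O_d(1)}$. Every coefficient, monomial, and weight used in one call therefore has magnitude at most $2^{M}$, where $M=R^{O_d(1)}\operatorname{poly}(b)$. An output is a sum of $R^{O(1/\gamma)}$ products of $O(1/\gamma)$ such numbers. Fixed-point arithmetic with $O(M/\gamma)$ bits makes the total rounding error at most $\eta/2$. The exponentials in $\beta_\nu$ and in the direct blocks can be evaluated to this precision in polynomial time. Thus each operation costs $R^{O_d(1)}\operatorname{poly}(b)$ bit operations, as required in Proposition 4.1.
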